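\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,bbm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathscr T}
\newcommand{\C}{\mathscr C}
\newcommand{\un}{\mathbbm 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DA}{\mathrm D_{\A^1}}
\newcommand{\DAm}{\mathrm D_{\A^1,-}}
\newcommand{\uW}{\underline{\mathrm W}}
\newcommand{\HW}{\mathbf H_{\mathrm W}}
\newcommand{\HM}{\mathbf H_{\mathrm M}}
\newcommand{\HMW}{\mathbf H_{\mathrm{MW}}}
\newcommand{\wCH}{\widetilde{\mathrm{CH}}}
\newcommand{\tdet}{\widetilde{\det}}
\newcommand{\uPic}{\underline{\mathrm{Pic}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\pur}{\mathfrak p}
\newcommand{\twist}[1]{\langle #1\rangle}
\DeclareMathOperator{\Th}{Th}
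\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Idempotents and the rational motivic homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'eglise, Fasel, Jin and Khan on the minus part of the $\A^1$-derived category: $\SL$-orientation, absolute purity, finiteness, duality, and the comparisons with Witt motives and Chow--Witt groups. The main point concerns the identification of the unit with the Witt sheaf, previously obtained from real \'etale homotopy theory or from operations in Witt theory. We deduce it from Morel's computation of $\pi_0$ by lifting idempotents.
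\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Summary of results}

Once $2$ is inverted, the stable motivic homotopy category of a scheme $S$ is a product $\SH(S)_+\times\SH(S)_-$. For a commutative ring $\Lambda$, put
\[
\DAm(-,\Lambda)=\SH_-\otimes\mathrm D(\Lambda).
\]
This note contains a new proof of the main theorem of D\'eglise--Fasel--Jin--Khan \cite[Theorem~2]{DFJK}. We write $\twist n=(n)[2n]$ and $\tdet v=(\det v,\operatorname{rk}v)$, and we set $\Tw(L,n)=\Th(L)\twist{n-1}$.

\begin{thmi}\label{main}
The following statements hold in $\DAm(-,\Lambda)$. In {\rm(V)} and {\rm(VI)} we suppose that $\ZZ[1/2]\subseteq\Lambda\subseteq\QQ$.
\begin{enumerate}[label={\rm(\Roman*)},leftmargin=*]
\item \emph{Weak orientation.} There is a canonical $\SL$-orientation, and $\Th(v)\simeq\Tw(\tdet v)$ canonically for all virtual vector bundles $v$.
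\item \emph{Absolute purity.} If $f:X\to S$ is smoothable and $X,S$ are regular, the fundamental class gives an isomorphism
\[
\Tw(\tdet T_f)\simeq\Th(T_f)\xrightarrow{\ \sim\ }f^!\un_S.
\]
\item \emph{Finiteness.} Constructible objects on quasi-excellent schemes are stable under the six operations, with $f$ of finite type for $f_*$, and also separated for $f_!$ and $f^!$.
\item \emph{Duality.} If $S$ is regular and quasi-excellent, $K_S$ is $\otimes$-invertible and $f:X\to S$ is separated of finite type, then $f^!K_S$ is constructible and dualizing.
\item \emph{Comparison.} As a $\Lambda$-linear symmetric monoidal motivic $\infty$-category, $\DAm(-,\Lambda)$ is canonically equivalent to the category of modules over the homotopical Witt spectrum $\HW\Lambda$.
\item \emph{Bivariant theory.} If $S$ is regular, $\delta=-\operatorname{codim}_S$ and $f:X\to S$ is of finite type, then canonically, for all $n\in\ZZ$,
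\[
[\un_X\twist n,f^!\un_S]\simeq\big(\wCH_{\delta=n}(X)\otimes\Lambda\big)_-.
\]
\end{enumerate}
The isomorphism $\Th(T_f)\simeq f^!\un_S$ and statements {\rm(III)}, {\rm(IV)} also hold in $\SH_-$.
\end{thmi}

Statements (II) and (VI) are given in the form proved in the body of \cite{DFJK} (Theorems~3.6, 7.14 and~8.10). The introduction of that paper places the isomorphism with $\Tw$ in $\SH_-$ and omits the minus part in (VI). Both corrections are necessary.\footnote{For $X=S=\spec\mathbb C$ and $n=0$, the left side of (VI) vanishes, whereas $\wCH_0(X)\otimes\Lambda=\Lambda$. For (II), let $X$ be the Weil restriction of $\mathbb P^3_{\mathbb C}$ to $\mathbb R$. An isomorphism $\Th(T_X)\simeq\Tw(\tdet T_X)$ in $\SH(X)_-$ would, by real realization, identify the Thom spectrum of $T\mathbb{CP}^3$ with $\Sigma^6\mathbb{CP}^3_+$ away from $2$. But the mod $3$ operation $P^1$ multiplies the Thom class by $p_1=4x^2\ne0$.}

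The rational plus part was understood earlier \cite{CD,BD,Cis}; see the summary in \cite[Theorem~1]{DFJK}. It is oriented and satisfies (II)--(IV). Its unit is the motivic cohomology spectrum $\HM\QQ$, and its bivariant group in degree $(2n,n)$ is $\mathrm{CH}_{\delta=n}(X)\otimes\QQ$, the plus part of $\wCH_{\delta=n}(X)\otimes\QQ$. Quoting these results, as \cite{DFJK} does, and using $\SH_\QQ=\SH_{\QQ,+}\times\DAm(-,\QQ)$, one obtains:

\begin{cori}
Statements {\rm(I)--(VI)} hold in $\SH_\QQ$, with $\HMW\QQ=\HM\QQ\oplus\HW\QQ$ in {\rm(V)} and the whole group $\wCH_{\delta=n}(X)\otimes\QQ$ in {\rm(VI)}.
\end{cori}

Let us compare each part of the proof with earlier work.

\subsection*{(I) Weak orientation}
In \cite{DFJK} the orientation comes from a criterion of Ananyevskiy \cite{Ana}, who glues local Thom classes. We keep this idea but apply it to the whole Picard space. That space turns out to be $1$-truncated, so the Thom space map factors through the determinant.

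\subsection*{(II)--(IV) Absolute purity, finiteness and duality}
The reduction to characteristic zero is the Key Lemma of \cite{DFJK}. Its proof there requires an extension of $f^!$ beyond morphisms of finite type (Appendix~B of \emph{op.\ cit.}). We instead invert the primes one at a time. The use of Popescu's theorem for purity is also well known. Applying it over $\QQ[t]_{(t)}$ rather than over $\QQ$ removes the approximation of closed pairs (Appendix~C of \emph{op.\ cit.}).

Finiteness and duality in characteristic zero are quoted in \cite{DFJK} from \cite{BD}. We prove them by Ayoub's method \cite{Ayo}, which is also that of \cite{CD,BD}, shortened by treating duality first. For related results on real spectra, see \cite{Sch,Jin}.

\subsection*{(V) Comparison}
This is where the main simplification lies. Statements (I), (V) and (VI) all rest on the vanishing of the higher homotopy sheaves of the unit over a field. Ananyevskiy--Levine--Panin \cite{ALP} proved it for $\Lambda=\QQ$, by combining a connectivity argument with the computation of the operations and cooperations of Witt theory. Bachmann \cite{Bac} proved it for $\Lambda=\ZZ[1/2]$ as an application of his comparison with real \'etale homotopy theory, which uses transfers, Jacobson's theorem \cite{Jac} and semialgebraic cohomology (see also \cite{ABEH}). His result is the one used in \cite{DFJK}.

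We need neither approach. Let $A$ be the sheaf of rings represented by the unit. With $2$ inverted, the Witt sheaf $\pi_0A$ is torsion-free and spanned by idempotents. Idempotents lift uniquely, so $A\to\pi_0A$ has a section. The composite $A\to\pi_0A\to A$ fixes $1$, and this forces it to be the identity. We have not found this argument in the literature.

\subsection*{(VI) Bivariant theory}
We use the niveau filtration, like \cite{BD,DFJK}. Each graded piece lies in a single degree, so the computation is that of cellular homology.

\subsection*{Organization of the paper}
Section~\ref{sec:key} reduces to characteristic zero, and Section~\ref{sec:pur} proves (II)--(IV), apart from the rewriting of $\Th$ as $\Tw$. Sections~\ref{sec:W}, \ref{sec:SL} and~\ref{sec:biv} prove (V), (I) and (VI). In these sections only definitions are taken from \cite{DFJK}.

\subsection*{Conventions}
Schemes are quasi-compact and quasi-separated. Regular and quasi-excellent schemes are noetherian, possibly of infinite dimension. The letter $\T$ stands for $\SH_-$ or $\DAm(-,\Lambda)$. We write $\map$ for mapping spectra and $\End(\un_X)=\map(\un_X,\un_X)$.

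We use the formalism of the six operations \cite{Ayo,CD}, \cite[App.~C]{Hoy}: base change, projection formulas, localization, smooth purity and Zariski descent. The \emph{constructible} objects of $\T(X)$ form the thick subcategory generated by the $f_!f^!\un_X(n)$, for $f$ smooth and separated. They are the compact objects, and they generate $\T(X)$. On noetherian schemes they are preserved by $f^*$, $\otimes$ and $f_!$ for formal reasons \cite[\S4.2]{CD}.\footnote{For $f_!$, Mayer--Vietoris reduces to smooth morphisms, where $f_!$ is a twist of $f_\sharp$, and to closed immersions, where $f^!$ commutes with sums by localization.}

\emph{Continuity} \cite[Prop.~C.12]{Hoy} says that $\T(\varprojlim X_\alpha)=\varinjlim\T(X_\alpha)$ in presentable $\infty$-categories, for cofiltered systems with affine transition maps. Thus compact objects descend to some $X_\alpha$, and mapping spectra out of compact objects pass to the colimit.

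Let $G=\un(1)[1]$. Let $\rho:\un\to G$ be given by $-1\in\mathbb G_m$, let $\eta:G\to\un$ be the Hopf map, and let $\epsilon$ be the symmetry of $G\otimes G$. Then $\epsilon=-1-\eta\rho$ \cite[\S6.1]{Mor04} and $\epsilon\rho^2=\rho^2$. On the plus part $\epsilon=-1$, so $\rho^2=0$. On the minus part $\epsilon=1$, so $\eta\rho=-2$ and both maps are invertible. We use $\eta$ to identify $\twist n$ with $[n]$ in $\T$.

Besides general formalism, we rely on four classical theorems. All four also underlie the proof in \cite{DFJK}.
\begin{itemize}[leftmargin=*]
\item \emph{Morel} \cite{Mor05}, \cite[6.40, 6.43]{Mor12}. On smooth schemes over a perfect field, the Nisnevich sheaf associated with $U\mapsto\pi_i\End_{\SH(U)}(\un_U)$ vanishes for $i<0$. For $i=0$ it is the unramified Grothendieck--Witt sheaf, and $\twist u$ acts on $\Th(\A^1)$ as multiplication by $u$. After inverting $2$, its minus part is the unramified Witt sheaf.
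\item \emph{Pfister} \cite[VIII.3.2]{Lam}. The Witt ring of a field of characteristic $\neq2$ has no odd torsion.
\item \emph{Popescu} \cite[Tag~07GC]{Stacks}. A flat map of noetherian rings with geometrically regular fibers is a filtered colimit of smooth maps.
\item \emph{Hironaka--Temkin} \cite[Thm.~1.1]{Tem}. An integral quasi-excellent $\QQ$-scheme receives a proper birational morphism from a regular integral scheme.
\end{itemize}
Two standard facts about the Witt sheaf, used only to match definitions, are recalled in~\ref{num:HW}.

\section{The key lemma}\label{sec:key}

\begin{lm}\label{lm:key}
Let $X$ be a scheme and $\nu:X_\QQ\to X$ its fiber over $\QQ$. Then $\nu^*:\T(X)\to\T(X_\QQ)$ is an equivalence. It respects constructibility and the six operations.
\end{lm}

\begin{proof}
Since $W(\FF_p)$ is killed by $4$, Morel's theorem shows that the unit of $\T(\FF_p)$ is zero. By pullback, $\T$ vanishes on every $\FF_p$-scheme. Localization then gives $\T(Y)\simeq\T(Y[1/p])$ for every scheme $Y$. Hence $\T(X)\simeq\T(X[1/n])$ for all $n\geqslant1$, and $\T(X)\simeq\T(X_\QQ)$ by continuity. This equivalence preserves compact objects. It commutes with $f^*$, $f_!$ and $\otimes$, and therefore with their right adjoints.
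\end{proof}

\section{Absolute purity and duality}\label{sec:pur}

\begin{num}\label{num:fund}
A smoothable lci morphism $f$ has a fundamental class $\pur_f:\Th(T_f)\to f^!\un$, which is invertible when $f$ is smooth. These classes are compatible with composition and Tor-independent base change \cite[Thm.~3.3.2]{DJK}. Recall also that $f^!$ commutes with twists by invertible objects. So if $\pur_g$ is invertible, then $\pur_f$ is invertible if and only if $\pur_{gf}$ is. In particular, the zero section of $\A^1_\ZZ$ has an invertible fundamental class.
\end{num}

\begin{lm}\label{lm:bc}
Let $i:Z\to X$ be a regular closed immersion of noetherian schemes, and let $g:X'\to X$ be a cofiltered limit of smooth affine morphisms $g_\alpha$. Write $i':Z'\to X'$ and $g_Z:Z'\to Z$ for the base changes. Then $\pur_{i'}$ is isomorphic to $g_Z^*\pur_i$.
\end{lm}

\begin{proof}
As $g$ is flat, it suffices to see that the exchange map $g_Z^*i^!\un\to i'^!\un$ is invertible. This holds for each $g_\alpha$ by smooth base change. A compact object $C$ of $\T(Z')$ descends to compact objects $C_\alpha$ for large $\alpha$, and the $i_{\alpha*}C_\alpha$ are compact. By continuity,
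\[
\map(C,g_Z^*i^!\un)=\varinjlim\map(C_\alpha,i_\alpha^!\un)=\varinjlim\map(i_{\alpha*}C_\alpha,\un)=\map(C,i'^!\un).\qedhere
\]
\end{proof}

\begin{thm}[Absolute purity]\label{thm:pur}
For every smoothable morphism $f$ of regular schemes, $\pur_f$ is invertible in $\T$.
\end{thm}

\begin{proof}
By~\ref{num:fund} it is enough to treat a closed immersion $i:Z\to X$. Working locally, assume that $X=\spec R$ and that the ideal $I$ of $Z$ has generators $t_1,\dots,t_c$ forming a basis of $I/I^2$. By Lemma~\ref{lm:bc} we may replace $R$ by $(1+I)^{-1}R$, which does not change $Z$. Now the $t_j$ are part of a regular system of parameters at every maximal ideal, so all the rings $R/(t_1,\dots,t_j)$ are regular. By composition we may assume that $I$ is generated by one non-zero-divisor $t$.

The discrete valuation ring $V=\QQ[t]_{(t)}$ is a localization of $\ZZ[t]$. Put $R'=R\otimes_{\ZZ[t]}V$. Then $R'$ is flat over $V$, since $t$ is a non-zero-divisor. Its two fibers $(R/t)\otimes\QQ$ and $R'[1/t]$ are regular, hence geometrically regular, the characteristic being zero. By Popescu's theorem, $R'$ is a filtered colimit of smooth $V$-algebras. Lemma~\ref{lm:bc} therefore applies to each arrow in
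\[
X\longleftarrow\spec R'\longrightarrow\spec V\longrightarrow\A^1_\ZZ.
\]
It shows that $\pur_i|_{Z_\QQ}$ is a pullback of the fundamental class of the zero section, which is invertible. We conclude by Lemma~\ref{lm:key}.
\end{proof}

\begin{lm}\label{lm:dev}
Let $X$ be a quasi-excellent $\QQ$-scheme. For $q:P\to X$ proper, put $h(P)=q_*\un_P$.
\begin{enumerate}
\item Every $h(P)$ is obtained by iterated finite limits from objects $h(Y)$ with $Y$ regular and proper over $X$.
\item These $h(Y)$ generate the constructible objects as a thick subcategory.
\end{enumerate}
\end{lm}

\begin{proof}
(1) If $\pi:P'\to P$ is proper and is an isomorphism outside a closed subscheme $Z\subseteq P$, then
\begin{equation}\label{eq:cdh}
h(P)\simeq h(P')\times_{h(\pi^{-1}Z)}h(Z).
\end{equation}
Indeed, by proper base change, the corresponding square on $P$ is cartesian over $Z$ and over its complement. Also $h(P)=h(P_{\mathrm{red}})$. Applying \eqref{eq:cdh} to closed covers and using noetherian induction, we see that the claim holds for $P$ if it holds for all integral closed subschemes of $P$.

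For integral $P$, argue by lexicographic induction on the closed set $q(P)$ and the dimension of the generic fiber of $P\to q(P)$. Take for $\pi$ a resolution of singularities, with $Z\ne P$. An integral closed subscheme of $Z$ or of $\pi^{-1}Z$ has either a smaller image, or the same image and a generic fiber of smaller dimension. So \eqref{eq:cdh} concludes.

(2) Each $h(Y)$ is constructible, since $q_*=q_!$. Twists are shifts, and tangent bundles are locally trivial. By Mayer--Vietoris, the constructible objects are thus generated by the $f_!\un_U$ with $f:U\to X$ smooth and separated. If $U\subseteq P$ is a Nagata compactification over $X$, then $f_!\un_U$ is the fiber of $h(P)\to h(P\smallsetminus U)$.
\end{proof}

\begin{prop}[Duality]\label{prop:dual}
In the situation of {\rm(IV)}, put $K_X=f^!K_S$ and $D_X=\uHom(-,K_X)$. For constructible $M\in\T(X)$, the object $D_XM$ is constructible and $M\to D_XD_XM$ is invertible.
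\end{prop}

\begin{proof}
By Lemmas~\ref{lm:key} and~\ref{lm:dev}, we may assume that $M=p_*\un_Y$ with $p:Y\to X$ proper and $Y$ regular. The morphism $Y\to S$ is locally smoothable, so $K_Y=p^!K_X$ is $\otimes$-invertible by Theorem~\ref{thm:pur}. In particular it is constructible. For any $N\in\T(Y)$, the projection formula shows that the pairing
\[
p_*N\otimes p_*\uHom(N,K_Y)\to p_*K_Y\to K_X
\]
identifies $p_*\uHom(N,K_Y)$ with $D_X(p_*N)$. Taking $N=\un_Y$ and $N=K_Y$, we find that $p_*\un_Y\otimes p_*K_Y\to K_X$ is perfect in both variables. This proves both claims.
\end{proof}

\begin{prop}[Finiteness]
Statement {\rm(III)} holds in $\T$.
\end{prop}

\begin{proof}
We may work with $\QQ$-schemes, and only $f^!$, $\uHom$ and $f_*$ need attention. Let $p:Y\to S$ be proper with $Y$ regular. For $f:X\to S$ separated of finite type, base change gives $f^!p_*\un_Y=p'_*f'^!\un_Y$. This is constructible by Proposition~\ref{prop:dual}, applied over the regular base $Y$. By Lemma~\ref{lm:dev}, $f^!$ preserves constructible objects. So does $\uHom$, because $\uHom(p_*\un_Y,N)=p_*p^!N$. For $f_*$, Mayer--Vietoris and Nagata compactification reduce us to an open immersion $j$, and $j_*M=\uHom(j_!\un,j_!M)$.
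\end{proof}

\section{Idempotents and Witt motives}\label{sec:W}

In this section $\ZZ[1/2]\subseteq\Lambda\subseteq\QQ$ and $\T=\DAm(-,\Lambda)$. Let $\C(S)$ be the $\infty$-category of Nisnevich sheaves on smooth $S$-schemes with values in $\mathrm D(\Lambda)$. The first lemma is a formal observation made in \cite{Bac}.

\begin{lm}\label{lm:ff}
The functor $\Omega^\infty:\T(S)\to\C(S)$ is fully faithful. In particular, an endomorphism of $\Omega^\infty\un$ which fixes the global section $1$ is homotopic to the identity.
\end{lm}

\begin{proof}
Among presentably symmetric monoidal $\infty$-categories under $\C(S)$, the category $\DA(S,\Lambda)$ is universal for contracting $\A^1$ and making $G$ invertible for $\otimes$ \cite{Rob}. Its minus part is obtained by inverting, in addition, the map $\rho:\un\to G$, since $\rho$ is nilpotent on one factor and invertible on the other. But once $\rho$ is invertible, the condition on $G$ is automatic. Thus $\T(S)$ is obtained from $\C(S)$ by inverting morphisms only. It is therefore a Bousfield localization, and the right adjoint $\Omega^\infty$ is fully faithful. Hence evaluation at $1$ is a bijection $[\Omega^\infty\un,\Omega^\infty\un]\simeq\pi_0\End(\un_S)$.
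\end{proof}

\begin{num}\label{num:flat}
For an ordinary commutative $\Lambda$-algebra $R$, let $R^\flat$ be the ring of locally constant functions $\spec R\to\Lambda$. It is a filtered union of algebras $\Lambda^n$ and has the same idempotents as $R$. The functor $R\mapsto R^\flat$ commutes with filtered colimits. The natural map $R^\flat\to R$ is an isomorphism if $R$ is torsion-free and spanned by idempotents.

Now let $R$ be an $\mathbb E_\infty$-algebra over $\Lambda$. As $\Lambda^n$ is \'etale over $\Lambda$, the space of algebra maps $\Lambda^n\to R$ is discrete and equal to the set of algebra maps $\Lambda^n\to\pi_0R$ \cite[Cor.~7.5.4.6]{HA}. This is the set of decompositions of $1$ into $n$ orthogonal idempotents. Consequently $R\mapsto(\pi_0R)^\flat$ is right adjoint to the inclusion, into $\mathbb E_\infty$-algebras, of the filtered colimits of algebras $\Lambda^n$. The counit is a map of $\mathbb E_\infty$-algebras
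\begin{equation}\label{eq:counit}
(\pi_0R)^\flat\longrightarrow R,
\end{equation}
natural in $R$, whose source is discrete.
\end{num}

\begin{num}
Write $W(F)_\Lambda=W(F)\otimes\Lambda$. Let $\uW^\Lambda$ be the $\Lambda$-linear unramified Witt sheaf on smooth $\QQ$-schemes. For $U$ connected with function field $F$, the ring $\uW^\Lambda(U)$ is the kernel of the residue map
\[
W(F)_\Lambda\longrightarrow\bigoplus_{x\in U^{(1)}}W(\kappa(x))_\Lambda.
\]
The next lemma is an elementary fragment of the classical description of Witt rings by signatures.
\end{num}

\begin{lm}\label{lm:idem}
The ring $\uW^\Lambda(U)$ is torsion-free and spanned by idempotents.
\end{lm}

\begin{proof}
By Pfister's theorem, $W(F)_\Lambda$ and the $W(\kappa(x))_\Lambda$ are torsion-free. The ring $W(F)_\Lambda$ is spanned by the idempotents $(1+\twist a)/2$, for $a\in F^\times$. So any $w\in\uW^\Lambda(U)$ can be written $\sum\lambda_ie_i$, with distinct $\lambda_i\in\Lambda$ and orthogonal idempotents $e_i\in W(F)_\Lambda$ of sum $1$. The element
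\[
\prod_{j\ne i}(w-\lambda_j)=\Big(\prod_{j\ne i}(\lambda_i-\lambda_j)\Big)e_i
\]
is unramified. The residues of $e_i$ are therefore torsion, hence zero, and $e_i\in\uW^\Lambda(U)$.
\end{proof}

\begin{thm}\label{thm:unit}
Let $A=\Omega^\infty\un\in\C(\QQ)$ be the sheaf of $\mathbb E_\infty$-algebras $U\mapsto\End(\un_U)$. Then $A\simeq\uW^\Lambda$ canonically.
\end{thm}

\begin{proof}
The sheaf $A$ is obtained from the analogous sheaf for $\SH$ by tensoring with the connective spectrum $\mathrm H\Lambda$ and taking the minus part. By Morel's theorem it is connective, with zeroth homotopy sheaf $\uW^\Lambda$. Let $\tau:A\to\uW^\Lambda$ be the truncation.

Let $B$ be the sheaf associated with the presheaf of discrete rings $U\mapsto(\pi_0A(U))^\flat$. The maps \eqref{eq:counit} define a morphism $\sigma:B\to A$. On a stalk $R$ of $\uW^\Lambda$, the composite $\tau\sigma$ is the map $R^\flat\to R$. So $\tau\sigma$ is invertible by Lemma~\ref{lm:idem}.

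The endomorphism $\sigma(\tau\sigma)^{-1}\tau$ of $A$ fixes $1$. By Lemma~\ref{lm:ff} it is the identity. Hence $\sigma(\tau\sigma)^{-1}$ is inverse to $\tau$.
\end{proof}

\begin{num}\label{num:HW}
On smooth $\QQ$-schemes, $\uW^\Lambda$ is the Zariski sheaf associated with $U\mapsto W(U)\otimes\Lambda$ \cite{BGPW}, and its Zariski and Nisnevich cohomologies agree \cite[Cor.~5.43]{Mor12}. We use the same notation for this Zariski sheaf on any $\QQ$-scheme.

The homotopical Witt spectrum is defined as follows \cite[\S5]{DFJK}. For a regular $\QQ$-scheme $S$, it is the $\eta$-periodic ring spectrum $\HW\Lambda_S=(\uW^\Lambda,\uW^\Lambda,\dots)$. In other words, it is the object of $\T(S)$ whose image under $\Omega^\infty$ is $R\Gamma_{\mathrm{Zar}}(-,\uW^\Lambda)$. Such an object is unique by Lemma~\ref{lm:ff}, and its existence is reproved below. For any regular $S$ one takes $\nu_*\HW\Lambda_{S_\QQ}$. For general $S$ one pulls back from $\spec\ZZ$.
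\end{num}

\begin{cor}[Comparison]\label{cor:comp}
For regular $S$ there is a natural isomorphism of algebras
\[
\End(\un_S)\simeq R\Gamma_{\mathrm{Zar}}(S_\QQ,\uW^\Lambda).
\]
For every scheme $S$ the unit map $\un_S\to\HW\Lambda_S$ is invertible in $\T(S)$, and {\rm(V)} holds.
\end{cor}

\begin{proof}
By Lemma~\ref{lm:key} and Zariski descent, it suffices to construct the isomorphism for affine regular $\QQ$-schemes. As functors of a $\QQ$-algebra, both sides commute with filtered colimits. On the left this is continuity. On the right it holds because forms, isometries and Lagrangians are finitely presented data, and Zariski cohomology commutes with affine cofiltered limits. By Theorem~\ref{thm:unit} the two functors agree on smooth algebras. They therefore agree on filtered colimits of smooth algebras, and these include the regular ones by Popescu's theorem.

Applied to the smooth schemes over a regular $\QQ$-scheme $S$, this shows that $\un_S$ has the defining property of $\HW\Lambda_S$. The identification preserves $1$, so it is the unit map. The other cases follow by Lemma~\ref{lm:key} and by pullback. Finally, modules over the factor $\un_-$ of the unit of $\DA(S,\Lambda)$ form the factor $\DAm(S,\Lambda)$, compatibly with tensor products and base change.
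\end{proof}

\begin{cor}\label{cor:disc}
For every scheme $X$ and every $i>0$, we have $\pi_i\End(\un_X)=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lm:key}, noetherian approximation and continuity, we may assume that $X$ is of finite type over $\QQ$. By Lemma~\ref{lm:dev}(1), $\End(\un_X)=\map(\un_X,h(X))$ is an iterated finite limit of spectra $\End(\un_Y)$ with $Y$ regular. These have no positive homotopy groups by Corollary~\ref{cor:comp}, and that property is stable under limits.
\end{proof}

\section{\texorpdfstring{$\SL$}{SL}-Orientations}\label{sec:SL}

\begin{num}
Thom spaces define a map of presheaves of $\mathbb E_\infty$-groups $\Th:K\to\Pic(\T)$ \cite[\S16.2]{BH}. The graded determinant is such a map $\tdet:K\to\uPic$, with values in the groupoid of graded line bundles \cite[\S4]{Del}, \cite[\S12]{BS}.

An \emph{$\SL$-orientation} \cite[Def.~7.3]{DFJK} assigns an isomorphism $\Th(v)\simeq\un\twist n$ to each virtual bundle $v$ of rank $n$ with a trivialization $\lambda$ of $\det v$. These isomorphisms must be natural in $(v,\lambda)$, compatible with sums and pullbacks, and equal to the identity for the trivial line bundle.
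\end{num}

\begin{thm}
For $\T=\DAm(-,\Lambda)$, with $\Lambda$ arbitrary, the map $\Th$ factors canonically through $\tdet$ as a map of presheaves of $\mathbb E_\infty$-groups. In particular {\rm(I)} holds.
\end{thm}

\begin{proof}
Since $2$ is invertible in $\SH_-$, extension of scalars reduces us to $\Lambda=\ZZ[1/2]$. The automorphism space of an invertible object is that of $\un$, which is discrete by Corollary~\ref{cor:disc}. So $\Pic(\T)$ is a $1$-truncated Zariski sheaf. A local ring $R$ has $K_0(R)=\ZZ$ and $K_1(R)=R^\times$, so $\tdet$ exhibits $\uPic$ as the Zariski sheaf associated with $\tau_{\leqslant1}K$. Hence $\Th$ factors uniquely through $\tdet$.

Thus every isomorphism $\tdet v\simeq\tdet w$ induces an isomorphism $\Th(v)\simeq\Th(w)$, compatibly with identities, composition, sums and pullbacks. A trivialization of $\det v$ is such an isomorphism with $w=n\OO$, and this gives the $\SL$-orientation. Taking $w=\det v+(n-1)\OO$ gives $\Th(v)\simeq\Tw(\tdet v)$.
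\end{proof}

Together with Theorem~\ref{thm:pur}, this completes the proof of (II).

\begin{rem}
The orientation just constructed is homotopy coherent, a point left undecided in \cite[Rem.~7.6]{DFJK}.
\end{rem}

\section{Bivariant theory and Chow--Witt groups}\label{sec:biv}

\begin{num}
Let $\Lambda$ and $\T$ be as in Section~\ref{sec:W}, and let $X$ be of finite type over a regular scheme $S$. For $x\in X$ above $s\in S$, the dimension function is
\[
\delta(x)=\operatorname{trdeg}(\kappa(x)/\kappa(s))-\dim\OO_{S,s}.
\]
It is bounded above and decreases strictly under specialization. Let $\omega_x$ be the determinant of the cotangent complex of $\kappa(x)$ over $S$, and put
\[
W(\kappa(x),\omega_x)_\Lambda=W(\kappa(x))_\Lambda\otimes_{\ZZ[\kappa(x)^\times]}\ZZ[\omega_x\smallsetminus0].
\]

For $Z\subseteq X$ locally closed and reduced, with structure map $g:Z\to S$, put $E(Z)=\map(g_!\un_Z,\un_S)$. The left side of (VI) is $\pi_nE(X)$. For $Z'\subseteq Z$ closed, localization gives an exact triangle
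\[
E(Z')\to E(Z)\to E(Z\smallsetminus Z').
\]
Let $E(x)$ be the colimit of the $E(U)$ over the non-empty open subsets $U$ of $\overline{\{x\}}$.
\end{num}

\begin{lm}\label{lm:point}
The spectrum $E(x)$ has homotopy only in degree $\delta(x)$, where it is canonically $W(\kappa(x),\omega_x)_\Lambda$.
\end{lm}

\begin{proof}
Put $S'=\spec\OO_{S,s}$. For cofinally many $U$, the scheme $U'=U\times_SS'$ is affine, regular and of finite type over $\kappa(s)$. Then $g':U'\to S'$ is smoothable, and $T_{g'}$ has rank $\delta(x)$. Let $V$ range over the affine neighborhoods of $s$. Continuity and Theorem~\ref{thm:pur} give
\[
\varinjlim_VE(U\times_SV)\simeq\map(g'_!\un_{U'},\un_{S'})\simeq\map(\un_{U'},\Th(T_{g'})).
\]
Shrinking $U$ and using (I), we obtain
\[
E(x)\simeq\map_{\T(\kappa(x))}\big(\un,\Tw(\omega_x,\delta(x))\big).
\]
A basis of $\omega_x$ identifies this with $\End(\un_{\kappa(x)})[\delta(x)]$, and rescaling the basis by $u$ multiplies the identification by $\twist u$. Finally, $\End(\un_{\kappa(x)})=W(\kappa(x))_\Lambda$ by Corollary~\ref{cor:comp}; in positive characteristic both sides vanish.
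\end{proof}

\begin{num}
Let $F_p$ be the colimit of the $E(Z)$ over the closed subsets $Z\subseteq X$ on which $\delta\leqslant p$. Then $F_p=E(X)$ for large $p$. Localization gives $F_p/F_{p-1}=\bigoplus_{\delta(x)=p}E(x)$, so by Lemma~\ref{lm:point},
\begin{equation}\label{eq:gr}
F_p/F_{p-1}\simeq C_p[p],\qquad C_p=\bigoplus_{\delta(x)=p}W(\kappa(x),\omega_x)_\Lambda.
\end{equation}
The boundary maps of the filtration make $C_*$ a complex.

In \cite[Def.~8.5]{DFJK}, the Gersten complexes are defined by these same boundary maps, and $\wCH_{\delta=n}(X)$ is the $n$-th homology of the one with terms $\bigoplus_{\delta(x)=p}K^{\mathrm{MW}}_{p-n}(\kappa(x),\omega_x)$. The powers of $\eta$ identify the minus part of that complex, with coefficients in $\Lambda$, with $C_*$. So the right side of (VI) is $H_n(C_*)$.
\end{num}

\begin{thm}
There is a canonical isomorphism $\pi_nE(X)\simeq H_n(C_*)$. Thus {\rm(VI)} holds.
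\end{thm}

\begin{proof}
We first show that $\pi_mF_p=0$ for $m>p$. Given a class in $\pi_mF_p$, represent it in $\pi_mE(Z)$ with $Z$ minimal. Suppose that $Z$ has a generic point $x$. The representative vanishes in $\pi_mE(x)=0$, hence on a non-empty open subset $U$ of $Z$. It then comes from $Z\smallsetminus U$, contrary to minimality. So $Z$ is empty and the class is zero.

By \eqref{eq:gr} it follows that $\pi_{n-1}F_{n-1}$ injects into $C_{n-1}$, and then that $\pi_nF_n=\ker(C_n\to C_{n-1})$. Again by \eqref{eq:gr},
\[
\pi_nE(X)=\pi_nF_{n+1}=\operatorname{coker}(C_{n+1}\to\pi_nF_n)=H_n(C_*).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{BGPW02}

\bibitem[Ana20]{Ana} A.~Ananyevskiy, \emph{SL-oriented cohomology theories}, in: Motivic homotopy theory and refined enumerative geometry, Contemp. Math. 745, 2020.

\bibitem[ALP17]{ALP} A.~Ananyevskiy, M.~Levine and I.~Panin, \emph{Witt sheaves and the $\eta$-inverted sphere spectrum}, J. Topol. 10 (2017), 370--385.

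\bibitem[ABEH25]{ABEH} A.~Asok, T.~Bachmann, E.~Elmanto and M.~J.~Hopkins, \emph{Unstable motivic and real-\'etale homotopy theory}, arXiv:2501.15651.

\bibitem[Ayo07]{Ayo} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314--315 (2007).

\bibitem[Bac18]{Bac} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018), 883--917.

\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[BGPW02]{BGPW} P.~Balmer, S.~Gille, I.~Panin and C.~Walter, \emph{The Gersten conjecture for Witt groups in the equicharacteristic case}, Doc. Math. 7 (2002), 203--217.

\bibitem[BS17]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[BD17]{BD} M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. 311 (2017), 91--189.

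\bibitem[Cis19]{Cis} D.-C.~Cisinski, \emph{Cohomological methods in intersection theory}, arXiv:1905.03478.

\bibitem[CD19]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[DFJK21]{DFJK} F.~D\'eglise, J.~Fasel, F.~Jin and A.~A.~Khan, \emph{On the rational motivic homotopy category}, J. \'Ec. polytech. Math. 8 (2021), 533--583. Numbering as in arXiv:2005.10147.

\bibitem[DJK21]{DJK} F.~D\'eglise, F.~Jin and A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. 23 (2021), 3935--3993.

\bibitem[Del87]{Del} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987), 93--177.

\bibitem[Hoy14]{Hoy} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014), 3603--3658.

\bibitem[Jac17]{Jac} J.~Jacobson, \emph{Real cohomology and the powers of the fundamental ideal in the Witt ring}, Ann. K-Theory 2 (2017), 357--385.

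\bibitem[Jin20]{Jin} F.~Jin, \emph{On some finiteness results in real \'etale cohomology}, arXiv:2009.00396.

\bibitem[Lam05]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, AMS, 2005.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mor04]{Mor04} F.~Morel, \emph{An introduction to $\A^1$-homotopy theory}, ICTP Lect. Notes XV (2004), 357--441.

\bibitem[Mor05]{Mor05} F.~Morel, \emph{The stable $\A^1$-connectivity theorems}, K-Theory 35 (2005), 1--68.

\bibitem[Mor12]{Mor12} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Rob15]{Rob} M.~Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015), 399--550.

\bibitem[Sch95]{Sch} C.~Scheiderer, \emph{Purity theorems for real spectra and applications}, in: Real analytic and algebraic geometry (Trento, 1992), de Gruyter, 1995, 229--250.

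\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem[Tem08]{Tem} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008), 488--522.

\end{thebibliography}

\end{document}
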